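\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\W}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lo}{\Lambda^{\circ}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}

\title[Non-reduced deformation spaces]{Non-reduced deformation spaces of simple Lie algebras and simple finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute, over the Witt vectors, the semi-versal deformations of Block's Hamiltonian simple Lie algebras of dimension $p^n-1$ in at least four variables, and of the associated simple finite group schemes (one series is left out for $p=5,7$). It follows that, for every $p\geq 5$, the moduli of simple Lie algebras and of simple finite group schemes have everywhere non-reduced components, of multiplicity $(p-1)/2$.
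\end{abstract}

\section{Introduction}

The work of Block, Wilson, Strade and Premet gives a complete list of the finite-dimensional simple Lie algebras over an algebraically closed field of characteristic $p>3$ (see \cite{STR}, \cite{PS}). Besides the classical algebras, it contains the Witt, Special, Hamiltonian and Contact algebras and, for $p=5$, the Melikian algebras. The same list describes the non-commutative infinitesimal \emph{simple finite group schemes}: such a group has height one, and its Lie algebra is the minimal $p$-envelope of a simple Lie algebra (see \cite{Viv4}).

The list does not say how these objects behave in families. The classical algebras are rigid (\cite{RUD}). Deformations of algebras of Cartan type were studied by Dzhumadil'daev and Kostrikin (\cite{DK}, \cite{DZ1}, \cite{DZ2}); see \cite{BGL} for a recent overview. Viviani computed the first order deformations of the restricted ones (\cite{Viv1}, \cite{Viv2}) and of their group schemes (\cite{Viv3}). For the Hamiltonian algebra he found squaring cocycles, cocycles which move the symplectic form, and one further cocycle $\Phi$, the first term of the Moyal bracket. The survey \cite{Viv4} ends by asking for the infinitesimal deformations of the group schemes attached to non-restricted simple Lie algebras, and for the \emph{semi-versal deformation spaces} of simple finite group schemes.

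We answer both questions for a family of non-restricted Hamiltonian algebras which is dense in an irreducible component of the moduli space. We determine the equations to all orders, and we allow base rings of mixed characteristic. The Moyal parameter turns out to be nilpotent, of order exactly $(p-1)/2$.

Let $F$ be an algebraically closed field of characteristic $p\geq 5$ and let $\W$ be its ring of Witt vectors. Let $\Gamma=\Fp^n$ and let $\omega:\Gamma\times\Gamma\to F$ be an alternating biadditive map such that $\omega(a,-)\neq 0$ for every $a\neq 0$. The \emph{Block algebra} $B(\omega)$ has basis $\{x^a\mid 0\neq a\in\Gamma\}$ and bracket
$$[x^a,x^b]=\omega(a,b)\,x^{a+b}\qquad (x^0:=0).$$
It is a simple Lie algebra of Hamiltonian type (see \cite{AF}, \cite{BLO}, \cite{BKK}, \cite{CM}). Its number of variables is the \emph{rank} of $\omega$, that is, the dimension of the $F$-span of the functions $\omega(a,-)$. We write $G(\omega)$ for the associated simple finite group scheme, and we call $\omega$ \emph{rational} if it is a scalar multiple of an $\Fp$-valued form. Our hypothesis is
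\begin{equation}\tag{$*$}
\omega \text{ has rank at least } 4, \text{ and } p\geq 11 \text{ if } \omega \text{ is rational.}
\end{equation}
For $n\geq 4$ it holds for general $\omega$, whatever $p\geq 5$ is. We set
$$e=\frac{p-1}{2},\qquad N=\binom{n+1}{2}-1.$$
A semi-versal ring is a hull, in the sense of \cite{SCH}, of the functor of deformations over Artin local $\W$-algebras with residue field $F$.

\begin{theo}\label{B-main}
Assume $(*)$. Then $\dim_F H^2(B(\omega),B(\omega))=N+1$, and the semi-versal ring of $B(\omega)$ is
$$\begin{cases}
F[[z_1,\dots,z_N,q]]/(q^e) & \text{if $\omega$ is not rational,}\\
\W[\zeta+\zeta^{-1}][[t_1,\dots,t_n,z_1,\dots,z_{N-n}]]/(pz_1,\dots,pz_{N-n}) & \text{if $\omega$ is rational,}
\end{cases}$$
where $\zeta$ is a primitive $p$-th root of unity. The semi-versal family has the structure constants (\ref{family}) below.
\end{theo}

\begin{theo}\label{G-main}
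Assume $(*)$. Then the semi-versal ring of the simple finite group scheme $G(\omega)$ is
$$F[[z_1,\dots,z_N,q]]/(q^e).$$
\end{theo}

The following consequence is an analogue, for simple objects, of Mumford's non-reduced component of the Hilbert scheme of space curves (\cite{MUM}). We denote by $H'(n)$, as in \cite{Viv2}, the Poisson algebra of $p$-truncated polynomials in $n$ variables modulo the constants.

\begin{cor}\label{component}
Let $p\geq 5$ and $n\geq 4$.
\begin{itemize}
\item[(a)] The $F$-scheme of Lie brackets on $F^{p^n-1}$ has an irreducible component of multiplicity $(p-1)/2$ whose general point is a simple Lie algebra. This component contains every $B(\omega)$ with $|\Gamma|=p^n$ and, for $n$ even, the algebra $H'(n)$.
\item[(b)] The $F$-scheme of commutative Hopf algebra structures on a vector space of dimension $p^{p^n+n-1}$ has an irreducible component of multiplicity $(p-1)/2$ whose general point is a simple finite group scheme.
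\end{itemize}
\end{cor}

The family (\ref{family}) is built from the well-known sine bracket (\cite{FFZ}), whose uniqueness in the continuous setting was studied in \cite{FLE}. For rational $\omega$, the component which is flat over $\W$ comes from the trigonometric basis of $\mathfrak{sl}(p^{n/2})$; for such bases and their lattices see \cite{FFZ}, \cite{KT}. Deformations which are non-trivial to first order but have isomorphic fibres, such as those in the parameters $t_i$, are discussed in \cite{BLLS}, \cite{BGL}. What we prove is that there are no other deformations over any Artin ring, together with the exact equations.

We do not treat all simple Lie algebras. In particular, we do not compute the semi-versal space of the restricted algebra $H(n)$ of \cite{Viv2}. The condition on the rank cannot be dropped (Remark \ref{rank-two}). We do not know whether the condition $p\geq 11$ for rational $\omega$ is needed.

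\section{Block algebra}

\subsection{Definition and basic properties}

We write $B=B(\omega)$. The letter $R$ denotes an Artin local $\W$-algebra with maximal ideal $\m$ and residue field $F$. An ideal $I\subset R$ is \emph{small} if $\m I=0$ and $I\cong F$.

Let $\Lambda=\Z^n$, with basis $\ep_1,\dots,\ep_n$, so that $\Gamma=\Lambda/p\Lambda$. We regard $\omega$ as a form on $\Lambda$. After reordering the basis and rescaling $\omega$, which does not change the isomorphism class of $B$, we assume that $\omega(\ep_1,\ep_2)=1$. Then $\omega$ is rational if and only if it is $\Fp$-valued.

We put $\Lo=\Lambda\setminus p\Lambda$. A pair or a triple of elements of $\Lambda$ is \emph{admissible} if all its non-empty subsums lie in $\Lo$. A function is \emph{periodic} if it depends only on the classes of its arguments modulo $p\Lambda$. For a function $f$ of one variable we set
$$\partial f(a,b)=f(a+b)-f(a)-f(b).$$

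The group $\Gamma$ is not a union of three proper subgroups. Hence, given three elements of $\Lo$, some element is orthogonal to none of them. In particular, a function on $\Lo$ which takes equal values on any two non-orthogonal elements is constant.

\begin{pro}\label{B-basic}
The algebra $B$ is simple, and $H^2(B,B)$ is concentrated in degree $0$ for the $\Gamma$-grading.
\end{pro}
\begin{proof}
We have $\ad(x^a)^p(x^b)=\omega(a,b)^p x^b$. The joint eigenspaces of these operators are the lines $Fx^b$, so a non-zero ideal contains some $x^b$. It then contains every $x^c$ with $\omega(b,c)\neq 0$, and hence it is $B$.

The derivation $\ad(x^a)^p$ acts on cochains as the $p$-th power of the action of $x^a$, so it acts as zero on cohomology. On cochains of degree $b$ it is multiplication by $\omega(a,b)^p$, which is non-zero for a suitable $a$ if $b\neq 0$.
\end{proof}

We now construct the deformations. Fix $q\in\m$. For $r\in R$, let $C(r)$ be the square root of $1+qr^2$ which is congruent to $1$ modulo $\m$. Multiplication of the elements $C(r)+r\mathbf{i}$ in $R[\mathbf{i}]/(\mathbf{i}^2-q)$ gives a commutative group law
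$$r\oplus r'=rC(r')+r'C(r)$$
on $R$. The inverse of $r$ is $-r$, and $\oplus$ reduces to addition modulo $\m$. Multiplication by $p$ in this group is
\begin{equation}\label{P}
P(r)=\sum_{j=0}^{e}\binom{p}{2j+1}q^jr^{2j+1}(1+qr^2)^{e-j}=p\,r\,U(qr^2)+q^er^p,
\end{equation}
where $U$ is a polynomial with integer coefficients and $U(0)=1$.

\begin{defi}
A \emph{datum} $\D$ over $R$ consists of elements $q,t_1,\dots,t_n\in\m$ and of lifts $w_{ij}\in R$ of $\omega(\ep_i,\ep_j)$, for $i<j$, with $w_{12}=1$. It is \emph{closed} if $P(w_{ij})=0$ for all $i<j$.
\end{defi}

Given a datum, let $s:\Lambda\times\Lambda\to(R,\oplus)$ be the alternating biadditive map with $s(\ep_i,\ep_j)=w_{ij}$, and put
\begin{equation}\label{family}
\mu_\D(a,b)=s(a,b)\,\frac{\tau(a+b)}{\tau(a)\tau(b)},\qquad
\tau(a)=\prod_{i=1}^n(1+t_i)^{\lfloor a_i/p\rfloor}.
\end{equation}
If $X,Y,Z$ denote $s(a,b),s(b,c),s(c,a)$, then $s(a,b)s(a+b,c)=XYC(Z)-ZXC(Y)$, and the cyclic sum of this expression vanishes. Hence $\mu_\D$ satisfies the Jacobi identity
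$$\sum_{\rm cyc}\mu_\D(a,b)\,\mu_\D(a+b,c)=0$$
on all of $\Lambda$.

The fraction in (\ref{family}) is always periodic, and $s$ is periodic if and only if $\D$ is closed. Therefore a closed datum defines a deformation $B_\D$ of $B$, with bracket $[x^a,x^b]=\mu_\D(a,b)x^{a+b}$. Closed data over $R$ correspond to local homomorphisms to $R$ from the ring
$$\mathcal{R}=\W[[q,\ t_i,\ w_{ij}-[\omega(\ep_i,\ep_j)]\,]]\big/\big(w_{12}-1,\ P(w_{ij})\big),$$
where the square brackets denote Teichm\"uller lifts.

Let $I$ be a small ideal, and add to the entries of $\D$ elements $q',t_i',w_{ij}'\in I$ with $w_{12}'=0$. The map $r\mapsto r+q'r^3/6$ is an isomorphism from the group law defined by $q$ to the one defined by $q+q'$. It follows that $\mu_\D$ increases by
\begin{equation}\label{variation}
\frac{q'}{6}\,\omega^3+\varpi+\omega\cdot\partial\Big(\sum_i t_i'\lfloor a_i/p\rfloor\Big),
\end{equation}
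where $\varpi$ is the alternating biadditive form with $\varpi(\ep_i,\ep_j)=w_{ij}'-q'\omega(\ep_i,\ep_j)^3/6$.

\subsection{Proof of the Main Theorem \ref{B-main}}

We use Proposition \ref{linear}, which is proved in the next subsection.

\begin{proof}[Proof of the Main Theorem \ref{B-main}]
We show that $\mathcal{R}$ is a hull. Let $I\subset R$ be a small ideal and let $B_R$ be a deformation whose reduction modulo $I$ is given by a closed datum over $R/I$. In the first three steps we lift this datum to a closed datum $\D$ with $B_R\cong B_\D$.

\smallskip
\underline{STEP I}: We may assume that $B_R$ is $\Gamma$-graded.

Lift the basis $\{x^a\}$ to $B_R$. The components of non-zero degree of the bracket have coefficients in $I$, and they are $2$-cocycles by the Jacobi identity. By Proposition \ref{B-basic}, they can be removed by a change of basis which is the identity modulo $I$. Thus $[x^a,x^b]=\mu(a,b)x^{a+b}$, and we regard $\mu$ as a periodic function on the admissible pairs in $\Lambda$.

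\smallskip
\underline{STEP II}: There are a datum $\D$ lifting the given one and a function $f:\Lo\to I$ such that $\mu=\mu_\D\cdot(1+\partial f)$.

Choose any lift $\D$, not necessarily closed. The difference $\phi=\mu-\mu_\D$ takes values in $I\cong F$. Subtracting the Jacobi identities of $\mu$ and $\mu_\D$, we see that $\phi$ satisfies the hypotheses of Proposition \ref{linear}, with all $\theta_a=0$. Hence $\phi=\kappa\omega^3+\varpi+\omega\,\partial f$.

Adding a constant to $f$ changes $\varpi$ by a multiple of $\omega$, so we can arrange that $\kappa+\varpi(\ep_1,\ep_2)=0$. By (\ref{variation}), the term $\kappa\omega^3+\varpi$ is then absorbed by changing $q$ and the $w_{ij}$.

\smallskip
\underline{STEP III}: The datum $\D$ is closed, and we may assume that $f=0$.

If $\omega(a,b)\neq 0$, then
$$\mu(a,b)\,\mu(-a,a+b)=-s(a,b)^2\,\frac{1-f(a)-f(-a)}{\tau(a)\tau(-a)}.$$
The left hand side is periodic in $b$. So the units $s(a,b)$ and $s(a,b+p\ep_j)$ have the same square. They have the same residue, hence they are equal. For $a=\ep_i$ this says that $s(a,b)\oplus P(w_{ij})=s(a,b)$. Therefore $\D$ is closed.

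Now $\mu_\D$ is periodic, so $\partial f(a,b)$ is periodic on the pairs with $\omega(a,b)\neq0$. For fixed $v\in\Lambda$, the function $a\mapsto f(a+pv)-f(a)$ thus takes equal values on non-orthogonal elements. It is therefore a constant, which is additive in $v$. It follows that
$$f=f_0+\sum_i t_i'\lfloor a_i/p\rfloor$$
with $f_0$ periodic and $t_i'\in I$. We absorb the sum by changing the $t_i$, and we remove $f_0$ by replacing $x^a$ with $(1+f_0(a))x^a$.

\smallskip
\underline{STEP IV}: The map on tangent spaces is bijective.

It is surjective by the previous steps. Since $e\geq 2$, the equations $P(w_{ij})=0$ hold for every datum over the dual numbers. So the tangent space of $\mathcal{R}$ over $\W$ has the $N+1$ coordinates $q',t_i',w_{ij}'$.

Suppose that the cocycle (\ref{variation}) is a coboundary. It is then the coboundary of a cochain of degree $0$, so that
$$\frac{q'}{6}\,\omega^3+\varpi=\omega\,\partial f,\qquad f=f_0-\sum_i t_i'\lfloor a_i/p\rfloor,$$
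with $f_0$ periodic. Adding the values at $(a,b)$ and $(a+b,-a)$, where $\omega(a,b)\neq 0$, we get
$$\frac{q'}{3}\,\omega(a,b)^3+2\varpi(a,b)=-(f(a)+f(-a))\,\omega(a,b).$$
Comparing $b$ with $2b$ gives $q'=0$. The ratio $\varpi(a,b)/\omega(a,b)$ then depends only on $a$ and, by symmetry, only on $b$. So it is constant, equal to $w_{12}'=0$, and therefore $\varpi=0$. Finally, $\partial f$ vanishes on non-orthogonal pairs. For $b$ not orthogonal to $\ep_i$ this gives $f(b+p\ep_i)=f(b)+pf(\ep_i)=f(b)$, that is, $t_i'=0$.

\smallskip
\underline{STEP V}: The ring $\mathcal{R}$ has the stated form.

By (\ref{P}), the equation $P(w_{12})=0$ reads $p=-q^e/U(q)$. The other equations then become
$$q^e\,Q(w_{ij})=0,\qquad Q(w)=w^p-w\,\frac{U(qw^2)}{U(q)}\equiv w^p-w \mod q.$$
If $\omega$ is not rational, some $Q(w_{ij})$ is a unit, and the equations reduce to $q^e=p=0$.

If $\omega$ is rational, note that $\W[[q]]/(pU(q)+q^e)$ is a totally ramified extension of $\W$ of degree $e$. It equals $\W[\zeta+\zeta^{-1}]$, because $q=(\zeta-\zeta^{-1})^2/4$ is a root of $P(1)$. The elements $Q(w_{ij})$ with $(i,j)\neq(1,2)$ lie in the maximal ideal, and $Q'\equiv-1$. So they can be taken as coordinates $z_1,\dots,z_{N-n}$ in place of the $w_{ij}$. Since $q^e$ is a unit multiple of $p$, the equations are $pz_i=0$.
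\end{proof}

\subsection{Computation of the homogeneous cocycles}

For an antisymmetric $F$-valued function $\phi$ on the admissible pairs, we put
$$\{a,b,c\}=\omega(a,b)\,\phi(a+b,c)+\phi(a,b)\,\omega(a+b,c).$$
We do not assume that $\phi$ is periodic: this is what allowed us to read off the obstructions in Step III above. The terms $\theta_a$ below will be needed in section 3.

\begin{pro}\label{linear}
Assume $(*)$. Let $\phi$ be as above and, for every $a\in\Lo$, let $\theta_a:\Lambda\to F$ be additive. Suppose that
\begin{align}
\{a,b,c\}+\{b,c,a\}+\{c,a,b\}&=0 &&\text{if $(a,b,c)$ is admissible,}\label{J1}\\
\theta_a(b)+\{-a,b,a\}+\{b,a,-a\}&=0 &&\text{if } a,\ b,\ b\pm a\in\Lo.\label{J2}
\end{align}
Then all the $\theta_a$ vanish, and
$$\phi=\kappa\,\omega^3+\varpi+\omega\,\partial f$$
for some $\kappa\in F$, some alternating biadditive form $\varpi$ and some $f:\Lo\to F$.
\end{pro}

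\begin{proof}
The functions of the stated form satisfy (\ref{J1}) and (\ref{J2}) with $\theta_a=0$, so we may subtract them from $\phi$ at any time.

Fix $u\in\Lo$ and put $\ell=\omega(u,-)$. We call $b$ \emph{regular} if $\ell(b)\neq 0$, and \emph{singular} otherwise. A pair or a triple is regular if all its non-empty subsums are regular. We always write $\beta,\gamma,\delta$ for $\ell(b),\ell(c),\ell(d)$. We will use that a polynomial over $F$ of degree at most $4<p$ which vanishes on $\Z^3$ is zero.

\smallskip
\underline{STEP I}: The function $\phi$ is polynomial along the lines $b+\Z u$.

Put $h(b)=\phi(u,b)-\phi(-u,b+u)$. Equation (\ref{J2}) for $a=u$ reads
$$\theta_u(b)=\beta\,\big(h(b)-h(b-u)\big).$$
For $b=2u$ it gives $\theta_u(u)=0$. For regular $b$ put
$$\nu(b)=\frac{\theta_u(b)}{2\beta},\qquad m(b)=\frac{h(b)-\nu(b)}{2}.$$
Then $\nu(b+u)=\nu(b)$ and $m(b+u)=m(b)+\nu(b)$.

If $f$ vanishes on the singular elements, adding $\omega\,\partial f$ to $\phi$ changes both $\phi(u,b)$ and $\phi(-u,b+u)$ by $\beta(f(b+u)-f(b))$. So it preserves $h$, and it allows us to prescribe $\phi(u,b)$ for all regular $b$. We arrange that
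\begin{equation}\label{gauge}
\phi(u,b)=m(b)-\nu(b),\qquad\text{whence}\qquad \phi(-u,b)=-m(b)-\nu(b).
\end{equation}

Let $(b,c)$ be a regular pair such that $\nu$ takes the same value, denoted $\nu$, at $b$, $c$ and $b+c$. Consider $\phi$ and $X=\omega(b,c)$ as functions on the set of pairs $(b+iu,c+ju)$, with $i,j\in\Z$. Let $S_1,S_2$ be the shifts in $i$ and $j$, so that $S_1X=X+\gamma$ and $S_2X=X-\beta$, and put
$$L_\pm=\beta S_1^{\pm1}+\gamma S_2^{\pm1}-\beta-\gamma,\qquad \pi=\beta\gamma(\beta+\gamma).$$
Equation (\ref{J1}) for the triples $(\pm u,b,c)$ is
$$\pm L_\pm\phi=X\,\phi(\pm u,b+c)-(X\pm\gamma)\,\phi(\pm u,b)-(X\mp\beta)\,\phi(\pm u,c).$$
By (\ref{gauge}) it becomes
\begin{equation}\label{Lpm}
L_\pm\phi=X\,\partial m(b,c)+\nu(\gamma-\beta)\mp\xi,\qquad \xi=\gamma m(b)-\beta m(c)-\nu X.
\end{equation}
Both $\partial m(b,c)$ and $\xi$ are independent of $i$ and $j$. On the other hand,
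$$L_\pm(X^3)=3\pi X\pm\pi(\gamma-\beta),\qquad L_\pm(X^2)=\pi,\qquad L_\pm(i)=\pm\beta,$$
so (\ref{Lpm}) has a solution which is a linear combination of $X^3$, $X^2$ and $i$.

To solve the homogeneous system, use the identities
$$L_+=\beta(S_1-1)+\gamma(S_2-1),\qquad L_++S_1S_2L_-=-(\beta+\gamma)(S_1-1)(S_2-1).$$
They show that a function killed by $L_+$ and $L_-$ has vanishing second differences, and is then a linear combination of $1$ and $X$. We conclude that
\begin{equation}\label{cubic}
\phi=K(b,c)\,X^3+\nu\,\frac{\gamma-\beta}{\pi}\,X^2+(\text{affine function of }i,j),
\end{equation}
where $K(b,c)=\partial m(b,c)/3\pi$.

\smallskip
\underline{STEP II}: We have $\theta_u=0$.

Let $b$ be regular. Since $\theta_u$ is additive, $\nu(b)=\nu(2b)=\nu(3b)$, so (\ref{cubic}) applies to the pairs $(b,b)$ and $(2b,b)$. Write (\ref{J1}) for the triple $(b+iu,b+ju,b+lu)$, and put
$$X=\beta(i-j),\qquad Y=\beta(j-l),\qquad Z=\beta(l-i).$$
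We get a polynomial identity of degree at most $4$ in $i,j,l$. Since $X+Y+Z=0$, its homogeneous part of degree $3$ is
$$-\frac{\nu(b)}{6\beta^2}\sum_{\rm cyc}X(Y-Z)^2=\frac{3\nu(b)}{2\beta^2}\,XYZ.$$
Hence $\nu(b)=0$. The regular elements generate $\Lambda$, so $\theta_u=0$. As $u$ was arbitrary, the first assertion is proved.

\smallskip
\underline{STEP III}: We may assume that $m=0$.

From now on $u$ is the element given by Lemma \ref{choice} below. That lemma justifies all the choices of auxiliary elements. Since $\nu=0$, the functions $m$ and $K$ descend to the free abelian group $\Lb=\Lambda/\Z u$. So does the alternating triadditive form
$$\rho(b,c,d)=\delta\,\omega(b,c)+\beta\,\omega(c,d)+\gamma\,\omega(d,b).$$

For regular $b$ put
$$V_b=\{c\mid \omega(c,-)\in F\ell+F\omega(b,-)\}.$$
This is a proper subgroup, because the rank of $\omega$ exceeds $2$. We have $\rho(b,c,-)=0$ if and only if $c\in V_b$. (For the ``if'' part, evaluate a relation $\omega(c,-)=r\ell+r'\omega(b,-)$ at $u$ and at $b$.) If $c\in V_b$ is regular, then $V_c=V_b$. We call a regular pair $(b,c)$ \emph{free} if $c\notin V_b$; this condition is symmetric.

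Let $(b,c,d)$ be a regular triple. Translate its entries by $iu,ju,lu$, and denote by $X,Y,Z$ the resulting values of $\omega(b,c),\omega(c,d),\omega(d,b)$. These are affine functions of $(i,j,l)$, which map $F^3$ onto the plane
\begin{equation}\label{plane}
\lambda:=\delta X+\beta Y+\gamma Z=\rho(b,c,d).
\end{equation}
By (\ref{J1}) and (\ref{cubic}), the quartic form
$$\mathcal{Q}=\sum_{\rm cyc}\Big(K(b,c)\,X^3(Y-Z)+K(b+c,d)\,X(Y-Z)^3\Big)$$
has degree at most $2$ on this plane.

Suppose that $\rho(b,c,d)\neq 0$. Then $\mathcal{Q}=\lambda^2\mathcal{Q}'$ for a quadratic form $\mathcal{Q}'$. Now $\mathcal{Q}$ contains no fourth power, so $\mathcal{Q}'$ contains no square. Also $\mathcal{Q}$ contains no monomial of type $X^2Y^2$, so $\mathcal{Q}'=0$. The coefficients of the monomials of type $X^3Y$ in $\mathcal{Q}=0$ show that the six values of $K$ occurring in $\mathcal{Q}$ are equal. In particular $K(b,c)=K(b,d)$.

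If $(b,c)$ and $(b,c')$ are free, choose $d$ such that both triples $(b,c,d)$ and $(b,c',d)$ are regular with $\rho\neq 0$. This excludes six values of $\delta$ and two proper subgroups. We obtain $K(b,c)=K(b,c')$. Since $K$ is symmetric, and any two regular elements form free pairs with a common third element, $K$ is equal to a constant $\kappa$ on the free pairs.

As $\partial(\ell^3)=3\pi$, the function $\eta=m-\kappa\ell^3$ satisfies $\partial\eta=0$ on the free pairs. If $(b,c)$ is regular but not free, choose $d\notin V_b$ with $\delta\notin\{0,-\gamma,-\beta-\gamma\}$. Then
$$\partial\eta(b,c)=\partial\eta(c,d)+\partial\eta(b,c+d)-\partial\eta(b+c,d)=0,$$
because the three pairs on the right are free. By Lemma \ref{extension}, $\eta$ extends to an additive function on $\Lb$.

Choose an additive $\iota:\Lambda\to F$ with $\iota(u)=1$, and subtract from $\phi$ the function
$$\kappa\,\omega(a,b)^3+\iota(a)\eta(b)-\iota(b)\eta(a).$$
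Then $\phi(\pm u,b)=0$ for every regular $b$.

\smallskip
\underline{STEP IV}: We may assume that $\phi$ vanishes on the regular pairs.

Now $L_\pm\phi=0$. So on the regular pairs we have
$$\phi=\psi\,\omega+\chi,$$
where $\psi$ is symmetric, $\chi$ is antisymmetric, and both descend to $\Lb$. For a regular triple, (\ref{J1}) says that the polynomial
\begin{multline*}
\sum_{\rm cyc}\big(\psi(b,c)+\psi(b+c,d)\big)\,X(Y-Z)\\
+\sum_{\rm cyc}\big(\chi(b+c,d)-\chi(b,d)-\chi(c,d)\big)\,X
\end{multline*}
vanishes on the plane (\ref{plane}). Its quadratic part is divisible by $\lambda$ and contains no square, so it is zero. Thus
\begin{equation}\label{psi}
\psi(b,c)+\psi(b+c,d)=\psi(c,d)+\psi(b,c+d).
\end{equation}
By Lemma \ref{symmetric}, $\psi=\partial f$ for a function $f$ on the regular elements of $\Lb$. Subtracting $\omega\,\partial f$, we get $\psi=0$.

The linear part is a multiple $\sigma(b,c,d)\,\lambda$ of $\lambda$, and $\sigma\rho=0$. Explicitly,
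$$\delta\,\sigma(b,c,d)=\chi(b+c,d)-\chi(b,d)-\chi(c,d),$$
and $\sigma$ is symmetric in its three arguments. We claim that $\sigma=0$. The last formula gives
\begin{equation}\label{sigma}
\sigma(b,c,d)=\sigma(c,v,d)+\sigma(b,c+v,d)-\sigma(b+c,v,d)
\end{equation}
as soon as $\ell(v)$ avoids six values.

First suppose that $b,c,b+c\notin V_d$ and that $\rho(b,c,d)=0$. Choose $v$ outside the kernels of $\rho(c,-,d)$, $\rho(b,-,d)$ and $\rho(b+c,-,d)$. Then $\rho$ is non-zero on the three triples on the right of (\ref{sigma}), so $\sigma(b,c,d)=0$.

It follows that, for a given regular pair $(b,c)$, we have $\sigma(b,c,d)=0$ for all regular triples with $d$ outside a proper subgroup. Indeed, we can take the kernel of $\rho(b,c,-)$ if the pair is free, and $V_b$ otherwise. Apply this to the pairs $(c,d)$, $(b,d)$ and $(b+c,d)$. We find that the right hand side of (\ref{sigma}) vanishes for $v$ outside three cosets of proper subgroups, and the claim follows.

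By Lemma \ref{extension}, for each regular $d$ the function $\chi(-,d)$ extends to an additive function $\chi_d$ on $\Lb$. If $(d,d')$ is regular, then $\chi_{d+d'}$ and $\chi_d+\chi_{d'}$ agree at every $b$ for which $(b,d,d')$ is regular. Such $b$ generate $\Lb$, so the two functions are equal. Applying Lemma \ref{extension} to $d\mapsto\chi_d$, we extend $\chi$ to a biadditive form on $\Lb$. This form is antisymmetric on the regular pairs, hence everywhere, and we subtract it from $\phi$.

\smallskip
\underline{STEP V}: We may assume that $\phi=0$.

Let $a\in\Lo$ be singular, and let $b,d$ be regular with $\delta\neq\pm\beta$. In (\ref{J1}) for the triple $(b,a-b,d)$, only the first of the three terms survives, so
\begin{equation}\label{sing}
\omega(b,a)\,\phi(a,d)+\phi(b,a-b)\,\omega(a,d)=0.
\end{equation}
Given regular $b,b'$ not orthogonal to $a$, we can choose a $d$ which is allowed for both and has $\omega(a,d)\neq0$. Hence the ratio $\phi(b,a-b)/\omega(b,a)$ does not depend on $b$; call it $f(a)$. Every regular $d$ is allowed for some such $b$, so $\phi(a,d)=-f(a)\,\omega(a,d)$ for all regular $d$.

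Extend $f$ by zero on the regular elements and subtract $\omega\,\partial f$. Now $\phi$ vanishes on the regular pairs and on the pairs with exactly one singular entry. Then (\ref{sing}), with $\omega(a,d)\neq 0$, gives $\phi(b,a-b)=0$ for every regular $b$.

Finally, let $(a,a')$ be an admissible pair of singular elements, and let $d$ be regular. Equation (\ref{J1}) for $(a,a',d)$ reduces to $\phi(a,a')\,\omega(a+a',d)=0$. Choosing $d$ not orthogonal to $a+a'$, we get $\phi(a,a')=0$.
\end{proof}

We now prove the three lemmas used above.

\begin{lem}\label{choice}
Assume $(*)$. There is a primitive vector $u\in\Lambda$ such that $\ell=\omega(u,-)$ takes at least $11$ values and has the following properties, for every finite set $S\subset F$.
\begin{itemize}
\item[(a)] If $|S|\leq 10$, there is $v$ with $\ell(v)\notin S$.
\item[(b)] If $|S|\leq 5$, the elements $v$ with $\ell(v)\notin S$ generate $\Lambda$.
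\item[(c)] If $|S|\leq 7$, there is $v$ with $\ell(v)\notin S$ outside any three given cosets of proper subgroups containing $p\Lambda$.
\end{itemize}
\end{lem}
\begin{proof}
For $u\in\Lo$ let $M_u=\omega(u,\Lambda)$. Suppose that every $M_u$ has order $p$. Then $M_u=M_v$ whenever $\omega(u,v)\neq 0$. So all the $M_u$ coincide, and $\omega$ is rational. Therefore, by $(*)$, there is $u$ with either $|M_u|\geq p^2\geq 25$ or $|M_u|=p\geq 11$. Replacing $u$ by a representative of a suitable multiple of its class, we make it primitive.

Part (a) is now clear. For (b), given $a\in\Lambda$, choose $v$ with $\ell(v),\ell(a+v)\notin S$. In (c), the proportion of excluded classes in $\Gamma$ is at most $7/|M_u|+3/p$, which is less than $1$ in both cases.
\end{proof}

\begin{lem}\label{extension}
Let $|S|\leq 2$ and $\Omega=\{b\in\Lb\mid \ell(b)\notin S\}$. Let $\eta$ be a map from $\Omega$ to an abelian group such that $\eta(b+c)=\eta(b)+\eta(c)$ whenever $b,c,b+c\in\Omega$. Then $\eta$ extends to a homomorphism on $\Lb$.
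\end{lem}
\begin{proof}
For $a\in\Lb$ put $\widetilde\eta(a)=\eta(a+b)-\eta(b)$, where $b,a+b\in\Omega$. If $b'$ is another choice, take $v$ such that $v$, $a+v$, $v-b$ and $v-b'$ lie in $\Omega$. This excludes at most eight values of $\ell(v)$. Both differences are then equal to $\eta(a+v)-\eta(v)$. So $\widetilde\eta$ is well defined, and it extends $\eta$. To see that it is additive, compute $\widetilde\eta(a+a')$ with a $b$ such that $b,\ a'+b,\ a+a'+b\in\Omega$.
\end{proof}

\begin{lem}\label{symmetric}
Let $\psi$ be a symmetric $F$-valued function on the regular pairs of $\Lb$ which satisfies (\ref{psi}) for all regular triples. Then $\psi=\partial f$ for some function $f$ on the regular elements.
\end{lem}
\begin{proof}
The difference $E(b,c,d)$ of the two sides of (\ref{psi}) is defined as soon as $b,c,d,b+c,c+d,b+c+d$ are regular. It vanishes on all such triples, even when $b+d$ is singular. Indeed,
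$$E(b,c,d)=E(b,c,d+v)-E(b,c+d,v)+E(b+c,d,v)-E(c,d,v),$$
and the four triples on the right are regular if $\ell(v)$ avoids eight values.

Let $C_i$ be the free abelian group on the tuples $(g_0,\dots,g_i)$ of elements of $\Lb$ with distinct values of $\ell$, and put $C_{-1}=\Z$. This is a subcomplex of the augmented homogeneous bar complex, and its terms in degrees $i\geq0$ are free $\Z[\Lb]$-modules. By the previous paragraph,
$$(g_0,g_1,g_2)\mapsto\psi(g_1-g_0,g_2-g_1)$$
is an invariant $2$-cocycle on it.

We recall the standard acyclicity argument for such complexes of words (compare \cite{KER}). For a set coloured with exactly $k$ colours, we claim that the augmented complex $C$ of tuples with distinct colours has no homology in degrees at most $k-2$. This is vacuous for $k=0$. For $k>0$, let $C'$ be the subcomplex of tuples which omit one chosen colour. Prefixing a fixed element of that colour shows that $C'\to C$ is null-homotopic. Filter $C/C'$ by the position $j\geq 0$ of the entry of the chosen colour. The $j$-th quotient is a direct sum, over the initial segments $(g_0,\dots,g_j)$, of complexes of the same kind on $k-j-1$ colours, shifted by $j+1$. By induction, $C/C'$ has no homology in degrees at most $k-2$. In these degrees the zero map $H_i(C')\to H_i(C)$ is therefore surjective, which proves the claim.

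In our case $k\geq 11$, so the invariant cochains on $C$ compute $H^2(\Lb,F)$. Since $\Lb$ is free abelian, every class in this group is represented by a biadditive form. Hence $\psi=\psi_0+\partial f$ on the regular pairs, with $\psi_0$ biadditive. The form $\psi_0$ is symmetric on the regular pairs, and so it is symmetric by Lemma \ref{choice}(b). It is then equal to $\partial$ of the function $b\mapsto\psi_0(b,b)/2$.
\end{proof}

\begin{rem}\label{rank-two}
{\rm For $l=\omega(v,-)$, put $\phi(a,b)=l(b)-l(a)$. The left hand side of (\ref{J1}) is then $-\sum_{\rm cyc}l(c)\,\omega(a,b)$, which vanishes if $\omega$ has rank $2$. In that case $\phi$ is a cocycle of $B$, and its function $h$ from Step I is the constant $-3l(u)$. For the functions listed in Proposition \ref{linear}, on the other hand, $h$ is odd on the regular elements. So in rank $2$ there are further infinitesimal deformations.}
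\end{rem}

\section{Block group scheme}

\subsection{Definition and basic properties}

The torus $T=\Hom(\Gamma,F)$ acts on $B$ by the derivations $y(x^a)=y(a)x^a$. The elements $\ad(x^a)^p=\omega(a,-)^p$ lie in $T$ and separate the points of $\Gamma$, so they generate $T$ as a restricted algebra. Hence
$$\g=B\oplus T\subset{\rm Der}(B)$$
is the minimal $p$-envelope of $B$. A non-zero ideal of $\g$ contains $B$, so $\g$ has no non-zero proper restricted ideal.

\begin{defi}
The group $G=G(\omega)$ is the finite group scheme of height one with Lie algebra $\g$. It is simple, of order $p^{p^n+n-1}$.
\end{defi}

By (\ref{P}) and $w_{12}=1$, a datum over an $F$-algebra $R$ is closed if and only if $q^e=0$. Therefore
$$\mathcal{R}/p\mathcal{R}\cong F[[z_1,\dots,z_N,q]]/(q^e).$$

\begin{pro}\label{G-family}
Let $\D$ be a closed datum over an $F$-algebra $R$. Then
$$\g_\D=B_\D\oplus\Hom(\Gamma,R)$$
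is a restricted subalgebra of ${\rm Der}_R(B_\D)$, and it is a deformation of $\g$.
\end{pro}
\begin{proof}
The natural map $\g_\D\to{\rm End}_R(B_\D)$ is injective modulo $\m$, hence injective. By Jacobson's formula, it is enough to check that its image contains the $p$-th powers of the elements of a basis. This is clear for $\Hom(\Gamma,R)$. By (\ref{family}),
$$\ad(x^a)^p(x^b)=s(a,b)^p\;\tau(a)^{-p}\prod_i(1+t_i)^{a_i}\;x^b.$$
Since $q^p=0$, we have $C(r)^p=1$ and $(r\oplus r')^p=r^p+r'^p$. So the coefficient of $x^b$ is additive in $b$, as required.
\end{proof}

\subsection{Proof of the Main Theorem \ref{G-main}}

We use Proposition \ref{height}, which is proved in the next subsection.

\begin{proof}[Proof of the Main Theorem \ref{G-main}]
By Proposition \ref{height}, $G$ deforms only over $F$-algebras, and all its deformations have height one. Their coordinate rings are then $p$-truncated polynomial rings, by comparison of ranks. By \cite[Exp.\ VII$_{\rm A}$, 7.2 and 7.4]{SGA}, the Lie algebra functor is an equivalence between such group schemes and restricted Lie algebras which are free of finite rank. So we must show that the family $\g_\D$ is semi-versal for the restricted deformations of $\g$. As $\g$ has no center, an isomorphism of Lie algebras between two such deformations respects the $p$-maps.

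Let $I\subset R$ be small, and let $\g_R$ be a deformation which is given by a closed datum modulo $I$. Since $T$ acts by inner derivations, $H^2(\g,\g)$ is concentrated in degree $0$. As in Step I of the proof of Theorem \ref{B-main}, we may then assume that $\g_R$ is graded:
$$\g_R=\mathfrak{t}\oplus\bigoplus_{a\neq 0}Rx^a.$$

Let $\alpha_a:\mathfrak{t}\to R$ be the character by which $\mathfrak{t}$ acts on $x^a$, and put $\alpha_0=0$. The Jacobi identity gives $\alpha_{a+b}=\alpha_a+\alpha_b$ if $\omega(a,b)\neq 0$. For arbitrary non-zero $a,b$, choose $d$ orthogonal to no non-zero element among $a,b,a+b$, and with $\omega(a,b+d)\neq0$. Then
$$\alpha_{a+b}+\alpha_d=\alpha_{a+b+d}=\alpha_a+\alpha_{b+d}=\alpha_a+\alpha_b+\alpha_d.$$
So $\alpha$ defines a map $\mathfrak{t}\to\Hom(\Gamma,R)$. It is bijective modulo $\m$, hence bijective. Commutators act trivially on the $x^a$, so $\mathfrak{t}$ is abelian.

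Write
$$[x^a,x^b]=\mu(a,b)\,x^{a+b}\quad\text{for } a+b\neq 0,\qquad [x^a,x^{-a}]=\theta_a\in\Hom(\Gamma,I).$$
For any lift $\D$ of the datum, the Jacobi identity shows that $\phi=\mu-\mu_\D$ and the $\theta_a$ satisfy (\ref{J1}) and (\ref{J2}). By Proposition \ref{linear}, all the $\theta_a$ vanish. Hence $\bigoplus Rx^a$ is a graded deformation of $B$. By Steps II and III of the proof of Theorem \ref{B-main}, a rescaling of the $x^a$ turns it into $B_\D$, for a closed lift $\D$. The same rescaling gives $\g_R\cong\g_\D$.

Finally, $B_\D=[\g_\D,\g_\D]$. So the map on tangent spaces is injective by Step IV of that proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{component}]
Let $\mathcal{L}$ be the scheme of Lie brackets in (a). Let $\mathcal{Y}$ be the open subset of the affine space with coordinates $t_i$ and $w_{ij}$, for $(i,j)\neq(1,2)$, on which the $1+t_i$ are invertible. Formula (\ref{family}) with $q=0$ gives a family of Lie algebras over $\mathcal{Y}$, and hence a morphism
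$${\rm GL}_{p^n-1}\times\mathcal{Y}\to\mathcal{L}$$
with irreducible source. Over a point of $\mathcal{Y}(F)$, the parameters $t_i$ can be removed by rescaling the $x^a$ with $p$-th roots of the $1+t_i$. So the general fibre is a Block algebra, and every Block algebra occurs.

Choose a point $(0,\omega)\in\mathcal{Y}$ with $\omega$ satisfying $(*)$. The map from infinitesimal deformations of a bracket to their isomorphism classes is smooth. So the completed local ring of $\mathcal{L}$ at $B(\omega)$ is a power series ring over $\mathcal{R}/p\mathcal{R}$. Thus a single component of $\mathcal{L}$ passes through this point, and it has multiplicity $e$. At this point the morphism above is smooth onto the reduced subscheme $q=0$. Therefore the component is the closure of its image.

Let $n$ be even, and choose $\omega$ with invertible matrix $(\omega(\ep_i,\ep_j))$. Setting $x^{\ep_i}=1+y_i$ identifies $B(\omega)$ with the quotient by the constants of the Poisson algebra $F[y_1,\dots,y_n]/(y_1^p,\dots,y_n^p)$ with bracket
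$$\{y_i,y_j\}=\omega(\ep_i,\ep_j)(1+ry_i)(1+ry_j)$$
for $r=1$. All values $r\neq 0$ give isomorphic Lie algebras, and $r=0$ gives $H'(n)$. This proves (a).

Part (b) follows in the same way from Theorem \ref{G-main}, using the family of height one group schemes over $\mathcal{Y}$ given by the formulas of Proposition \ref{G-family}.
\end{proof}

\subsection{Deformations remain of height one}

\begin{pro}\label{height}
Let $A$ be the Hopf algebra of a flat deformation of $G$ over $R$, and let $J$ be its augmentation ideal. Then $pR=0$, and $f^p=0$ for every $f\in J$.
\end{pro}
\begin{proof}
By induction on the length of $R$, we may assume that the statement holds modulo a small ideal $I=R\iota$. Write $p=\lambda\iota$ with $\lambda\in F$. For $f\in J$ we have $f^p=\iota g$, where $g$ lies in the augmentation ideal $J_0$ of $A/\m A$.

Write $\Delta f=X+Y+\sum Z_k$, where $X=f\otimes1$, $Y=1\otimes f$, and each $Z_k$ is a tensor product of two elements of $J$. Then $Z_k^p=0$, because $I^2=0$. Taking $p$-th powers, we obtain
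$$\Delta g=g\otimes 1+1\otimes g+\lambda\Psi,$$
where $\Psi$ is the image of the integer polynomial
$$\frac1p\Big(\big(X+Y+\textstyle\sum Z_k\big)^p-X^p-Y^p-\sum Z_k^p\Big).$$
Note that $\Psi\in\sum_{i+j\geq p}J_0^i\otimes J_0^j$, and that the only term of $\Psi$ outside $J_0^p\otimes J_0+J_0\otimes J_0^2$ is $f^{p-1}\otimes f$.

Regard $g$ as a linear form on the restricted enveloping algebra of $\g$. A product of $j$ elements of $\g$ kills $J_0^{j+1}$. So for $y,y'\in\g$ we get
$$g(yy')=0,\qquad g(y^{[p]})=g(y^{p-1}\cdot y)=\lambda\,(p-1)!\,f(y)^p.$$
In particular $g$ vanishes on $[\g,\g]=B$.

By Jacobson's formula, the map $\g\to\g/B$ given by $y\mapsto y^{[p]}$ is $p$-semilinear. For dimension reasons it kills some $y\neq 0$. Taking $f$ with $f(y)\neq0$, we find $\lambda=0$, that is, $pR=0$.

Now for every $f\in J$ the element $g$ is primitive, so it defines a homomorphism $G\to\mathbb{G}_a$. This homomorphism is trivial, because $G$ is simple and not commutative. Hence $g=0$ and $f^p=0$.
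\end{proof}

\end{document}
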